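\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\smat}[1]{\left( \begin{smallmatrix} #1 \end{smallmatrix} \right)}


\title[Central characters without the classification]
{Central characters for modular representations of $\GL_2(\Qp)$, without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Berger's theorem on the existence of central characters for smooth irreducible $\Fpbar$-linear representations of $\GL_2(\Qp)$.
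\end{abstract}

\maketitle

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Write $G=\GL_2(\Qp)$. A representation of $G$ is called smooth when each of its vectors is fixed by an open subgroup, and it has a central character when the center of $G$ acts on it through scalars. The following result is due to Berger \cite{Ber}.

\begin{enonce*}{Theorem A}
Every smooth irreducible representation of $G$ over $\Fpbar$ has a central character.
\end{enonce*}

Berger deduces it from the classification of Barthel-Livn\'e \cite{BL94,BL95} and Breuil \cite{Bre}, which he applies over a finite extension of $\Fpbar(X)$. The proof in this note uses only the Iwasawa and Bruhat decompositions, linear algebra over a polynomial ring, and the Nullstellensatz. It involves no weights and no induced representations, and it treats all representations and all primes $p$ at once.

Here is the plan. Let $V$ be the space of pro-$p$ Iwahori invariants of an irreducible representation. One identity in $\GL_2(\Fp)$ expresses each vector of $V$ in terms of vectors of $\smat{p&0\\0&1}V$ and powers of $u=\smat{1&1\\0&1}$. If we replace $u$ by a variable $X$, this identity becomes an operator on $V[X]$, whose leading coefficient is invertible. Clearing denominators and putting $X=1$ then shows that $V$ is a simple Hecke module. By the Nullstellensatz, $V$ is finite dimensional, so the center of $G$ has an eigenvector.

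\noindent\textbf{Credits}. The simplicity of $V$ is not a new statement. It follows from the equivalence between Hecke modules and representations generated by their invariants, proved by Ollivier \cite{Oll} when $p\cdot\Id$ acts trivially, and treated by Grosse-Kl\"onne \cite{GK} with coefficient systems on the tree. The link between such an equivalence and admissibility appears in \cite{Koz}. The contribution of this note is the direct proof of proposition \ref{key}, which takes the place of that equivalence. The Hecke relations of \S\ref{inv}, and finiteness over the center, go back to Vign\'eras \cite{Vig}. Identities such as \eqref{basic} were used by Pa\v{s}k\=unas \cite{Pas} to study the restriction to a Borel subgroup, and the idea of working with $u$ and $\smat{p&0\\0&1}$ comes from Colmez \cite{Col} and Emerton \cite{Eme}. No result of these papers is assumed below.

\section{The pro-$p$ Iwahori invariants}
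\label{inv}

Throughout, $E$ is a field of characteristic $p$ and $\Pi$ is a nonzero smooth $E$-linear representation of $G$. This section collects some standard formulas, with their proofs. Set
\[
u=\smat{1&1\\0&1},\qquad s=\smat{0&1\\1&0},\qquad w=\smat{0&1\\p&0},\qquad \varphi=sw=\smat{p&0\\0&1},
\]
so that $w^2=p\cdot\Id$ and $\varphi u=u^p\varphi$. Let $K_1$ be the kernel of $\GL_2(\Zp)\to\GL_2(\Fp)$, let $I_1$ be the group generated by $K_1$ and $u$, and let $V=\Pi^{I_1}$. Since $I_1$ is a pro-$p$ group, $V\neq 0$.

The group $\GL_2(\Fp)$ acts on $\Pi^{K_1}$, and $V$ consists of the vectors of $\Pi^{K_1}$ fixed by $u$. Hence $V$ is preserved by the diagonal subgroup $T$ of $\GL_2(\Fp)$, and by the operator
\[ S=(1+u+\cdots+u^{p-1})\,s. \]
It is also preserved by $w^{\pm1}$, because $w$ normalizes $I_1$. If $t\in T$ and $t'=sts$, then $tS=St'$ and $tw=wt'$ on $V$. We call a subspace of $V$ \emph{stable} if it is preserved by $T$, $S$, $w$ and $w^{-1}$.

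For $1\leq i\leq p-1$, let $t_i=\smat{1/i&0\\0&-i}\in T$. In $\GL_2(\Fp)$ we have
\[ s\smat{1&1/i\\0&1}s=u^i s\smat{1/i&1\\0&-i}, \]
and the last matrix acts on $V$ as $t_i$ does. Summing over $i$ gives
\begin{equation}\label{basic}
v=sSv-\sum_{i=1}^{p-1}u^i s\,t_i v\qquad\text{for all } v\in V.
\end{equation}
Let $D=t_1+\cdots+t_{p-1}$ and $C=Sw+wS-Dw$, both viewed in $\End_E(V)$.

\begin{lemm}\label{rel}
On $V$, we have $S^2=SD$, and $C$ commutes with $T$, $S$ and $w$.
\end{lemm}

\begin{proof}
Applying $1+u+\cdots+u^{p-1}$ to \eqref{basic} gives $0=pv=S^2v-SDv$. As $D$ is the sum of the elements of $T$ of determinant $-1$, it commutes with $T$, $S$ and $w$, and $Dt=Dt'$ for $t\in T$. Each of $Sw$, $wS$ and $Dw$ therefore commutes with $T$. Finally, $SC=SwS=CS$ and $wC=wSw+(S-D)w^2=Cw$.
\end{proof}

\section{Proof of the theorem}
\label{pta}

Let $V[X]=E[X]\otimes_E V$. For $n\geq 0$, define an $E$-linear map $e_n:V[X]\to\Pi$ and an $E[X]$-linear map $A_n:V[X]\to V[X]$ by
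\[
e_n\Big(\sum_j X^jv_j\Big)=\sum_j u^j\varphi^n v_j,
\qquad
A_n=w^{-1}\Big(S-\sum_{i=1}^{p-1}X^{ip^n}t_i\Big).
\]
If $P\in V[X]$ and $q\in E[X]$, then $e_n(qP)=q(u)e_n(P)$ and $e_0(P)=P(1)$.

\begin{lemm}\label{ops}
Let $n\geq0$ and let $H$ be a stable subspace of $V$.
\begin{enumerate}
\item We have $e_{n+1}\circ A_n=e_n$.
\item An element $P$ of $V[X]$ lies in $H[X]$ if and only if $A_nP$ does.
\item The cokernel of $A_n$ is a torsion $E[X]$-module.
\end{enumerate}
\end{lemm}

\begin{proof}
It is enough to check (1) on $v\in V$. Since $\varphi w^{-1}=s$ and $u^{ip^n}\varphi^n=\varphi^nu^i$, the vector $e_{n+1}(A_nv)$ is $\varphi^n$ applied to the right hand side of \eqref{basic}, so it equals $\varphi^nv$.

The map $A_n$ preserves $H[X]$. Its leading coefficient $-w^{-1}t_{p-1}$ is bijective on $V/H$, so $A_n$ is injective on $(V/H)[X]$. This proves (2), and also that $A_n$ is injective (take $H=0$).

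By lemma \ref{rel}, any $v\in V$ lies in a finite dimensional subspace preserved by $T$ and $S$, namely $W=E[T]v+SE[T]v$. Then $wA_n$ is an injective endomorphism of $W[X]$, which is free of finite rank over $E[X]$. Its determinant $q$ is nonzero, and $qv\in wA_n(W[X])$. So $wA_n$ has torsion cokernel on $V[X]$, and (3) follows because $w$ is bijective.
\end{proof}

\begin{lemm}\label{gen}
If $H$ is a stable subspace of $V$ and $x\in E[G]\cdot H$, then $\varphi^nx\in e_m(H[X])$ for some integers $m\geq n\geq0$.
\end{lemm}

\begin{proof}
Let $B$ be the upper triangular subgroup of $G$. The Iwasawa and Bruhat decompositions give $G=BI_1\cup BsI_1=BI_1\cup BwI_1$, whence $E[G]\cdot H=E[B]\cdot H$. The space $H$ is preserved by $(p\cdot\Id)^{\pm1}$ and by the diagonal matrices of $\GL_2(\Zp)$. Thus $x$ is a finite sum of vectors $\smat{1&a\\0&1}\varphi^rh$, with $a\in\Qp$, $r\in\ZZ$ and $h\in H$. Take $n\geq 0$ so large that $p^na\in\Zp$ and $n+r\geq0$ for each of them. By smoothness, if $j\geq0$ is an integer close enough to $p^na$ in $\Zp$, then
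\[ \varphi^n\smat{1&a\\0&1}\varphi^rh=\smat{1&p^na\\0&1}\varphi^{n+r}h=u^j\varphi^{n+r}h\in e_{n+r}(H[X]). \]
The spaces $e_m(H[X])$ increase with $m$, by (1) and (2) of lemma \ref{ops}, so any large $m$ will do.
\end{proof}

\begin{prop}\label{key}
If $H$ is a stable subspace of $V$, then $V\cap (E[G]\cdot H)=H$.
\end{prop}

\begin{proof}
Let $x\in V\cap (E[G]\cdot H)$, and use lemma \ref{gen} to write $\varphi^nx=e_m(P)$ with $m\geq n$ and $P\in H[X]$. Put $A=A_{n-1}\cdots A_0$ and $A'=A_{m-1}\cdots A_n$, an empty product being the identity. By (1) of lemma \ref{ops}, we have $e_n A=e_0$ and $e_m A'=e_n$. In particular, viewing $x$ as a constant polynomial, $e_m(A'x-P)=0$.

By (3) of lemma \ref{ops}, the cokernel of $A'A$ is torsion. Hence there are $Q\in V[X]$ and a nonzero $q\in E[X]$ such that
\begin{equation}\label{den}
q\cdot(A'x-P)=A'AQ.
\end{equation}
Choose them with $q$ of least degree. Applying $e_m$ to \eqref{den} gives $0=e_0(Q)=Q(1)$, so $X-1$ divides $Q$. It follows that $q(1)\neq0$, as otherwise we could cancel $X-1$ from both $q$ and $Q$.

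Now \eqref{den} says that $A'(qx-AQ)=qP\in H[X]$, so $qx-AQ\in H[X]$ by (2) of lemma \ref{ops}. Since $X-1$ divides $AQ$, putting $X=1$ gives $q(1)x\in H$. Therefore $x\in H$.
\end{proof}

\begin{prop}\label{fin}
If $\Pi$ is irreducible, then $V$ is finite dimensional over $E$.
\end{prop}

\begin{proof}
A nonzero stable subspace of $V$ generates $\Pi$, so it equals $V$ by proposition \ref{key}. Let $R$ be the subalgebra $E[w^2,w^{-2},C]$ of $\End_E(V)$. By lemma \ref{rel}, it is commutative, and it commutes with $T$, $S$ and $w$. Pick a nonzero $v\in V$ and let $W=E[T]v$. The relations $S^2=SD$ and $wS=C-Sw+Dw$ show that
\[ R\cdot(W+wW+SW+SwW) \]
is stable. It is therefore all of $V$, and $V$ is a nonzero finitely generated $R$-module. Hence $\mathfrak{m}V\neq V$ for some maximal ideal $\mathfrak{m}$ of $R$. But $\mathfrak{m}V$ is stable, so $\mathfrak{m}V=0$. Thus $V$ is finite dimensional over $R/\mathfrak{m}$, which is a finite extension of $E$ by the Nullstellensatz.
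\end{proof}

Suppose now that $\Pi$ is irreducible and that $E=\Fpbar$ (or any algebraically closed field of characteristic $p$). An element $z$ of the center of $G$ preserves $V$, which is nonzero and finite dimensional, so $z$ has an eigenvalue $\lambda\in E$ on $V$. The kernel of $z-\lambda$ on $\Pi$ is a nonzero subrepresentation, and so $z$ acts on $\Pi$ by $\lambda$. Theorem A is proved.

\begin{rema}
The argument depends on the fact that the single element $u$ topologically generates $\smat{1&\Zp\\0&1}$, which is special to $\Qp$. For $p>7$, theorem A is false for every other nonarchimedean local field of residue characteristic $p$: see theorem 1.1 of \cite{LS}, which completes earlier work of Le.
\end{rema}

\end{document}
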